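\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EQ}{\E_{Q}}
\newcommand{\ND}{\mathcal{N}}
\newcommand{\UV}{\mathcal{U}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\pp}{\mathtt{p}}
\newcommand{\rr}{\mathtt{r}}
\newcommand{\xx}{\mathtt{x}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ups}{\upsilon}
\newcommand{\upt}{\tilde{\upsilon}_{G}}
\newcommand{\upss}{\upsilon^{*}_{G}}
\newcommand{\err}{\diamondsuit}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the finite sample Laplace approximation\\
for stochastically linear models}
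\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spokoiny (2022) bounded the total variation distance between the posterior in a
stochastically linear model and its Laplace approximation in terms of an effective
dimension $\pp$. This note gives a short elementary proof of that theorem.
The density ratio is bounded by convex functions of one Gaussian quadratic form,
and by Jensen's inequality this form may be replaced with a chi-squared variable
having $\pp$ degrees of freedom, whether or not $\pp$ is an integer.
What remains is a pair of gamma integrals.
No deviation bound, determinant estimate, or functional inequality is used, and
posterior concentration need not be proved first.
The resulting bound is smaller than the original one.
The same two integrals yield the third and fourth order refinements.
\end{abstract}

\noindent\emph{AMS Subject Classification:} Primary 62F15. Secondary 60E15.

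\noindent\emph{Keywords:} posterior, Laplace approximation, effective dimension, convex order.

\section{Introduction}

This note concerns the accuracy of the \emph{Laplace approximation} when the parameter
dimension may be arbitrarily large.

Consider a random (quasi) log-likelihood $L(\ups)=L(Y,\ups)$,
$\ups\in\Upsilon\subseteq\R^{d}$, and a Gaussian prior $\ND(0,G^{-2})$.
The posterior $\ups_{G}\mid Y$ has a density proportional to $\exp L_{G}(\ups)$ with
\[
  L_{G}(\ups)=L(\ups)-\|G\ups\|^{2}/2 .
\]
Its mode $\upt$ is the \emph{penalized maximum likelihood estimator} (pMLE).
With $D^{2}=-\nabla^{2}L(\upt)$ and $D_{G}^{2}=D^{2}+G^{2}$, Laplace's method replaces the
posterior by $\ND(\upt,D_{G}^{-2})$.

\subsection{Known results}

The main result of \citet{Sp22}, Theorem~3.3 there, bounds the total variation error of
this replacement by
\begin{equation}\label{eq:source}
  \frac{2(\err+\ex^{-\xx})}{1-\err-\ex^{-\xx}},
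  \qquad
  \err=\err_{2}=\frac{0.75\,\omega\,\pp}{1-\omega}.
\end{equation}
Here $\pp=\tr(D^{2}D_{G}^{-2})$ is the \emph{Laplace effective dimension}, and $\omega$ is the
relative error of the quadratic Taylor approximation on a vicinity of $\upt$ whose size
depends on $\xx$.
Theorem~3.4 there refines $\err$ under third and fourth order smoothness; see also \citet{Sp23}.
The proof treats the local integral by interpolation and determinant bounds.
It treats the tail by partial integration against a deviation bound for Gaussian quadratic
forms, and then combines the estimates for the numerator and the denominator of the Bayes formula.

\citet{KGB22} and \citet{Ka23} apply a log-Sobolev inequality on the local set.
\citet{KS25} extend this line to effective dimensions and correct the tail argument of
\citet{Sp23}; \citet{PK26} continue it for skewed approximations.
These results have a better dependence on the dimension.
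However, they need control of the Hessian throughout the local set, so they do not imply
\eqref{eq:source}, where only the size of the Taylor remainder is controlled.
\citet{Br26} uses convexity for an asymptotic Bernstein--von Mises theorem.

The simplest scheme known to us is that of \citet{HK22}, and it is the closest to this note.
They bound the unnormalized density ratio by a function of $\|D_{G}u\|$ and integrate in polar
coordinates. Their bounds involve the full dimension $d$.

\subsection{Main steps of the proof}

For a dimension free bound, the density ratio has to be bounded by a function of $z=\|Du\|$.
The Gaussian measure is not isotropic in this norm, and polar coordinates are not available.
We observe that they remain valid \emph{as an inequality}, with $\pp$ in place of $d$:
\[
  \E\,\varphi(z^{2})\le\E\,\varphi(\chi^{2}_{\pp})
  \qquad\text{for $u\sim\ND(0,D_{G}^{-2})$ and convex $\varphi$.}
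\]
This suffices, because all the functions to be integrated are convex in $z^{2}$.
In particular, this is true of $\exp(z^{2}/2-cz)$, which describes the tail of a log-concave posterior.

Comparisons of this type are classical and we do not claim this one as new.
For integer $\pp$ it follows from the majorization inequality of \citet{MP65}.
See \citet{BDHP87} for weighted sums of gamma variables, and \citet{Ha24} for the gamma law as
the extremal case given the effective rank.
The removal of the normalizing constant is a one-sided variant of the ``fundamental estimate''
of \citet{HK22}.
The linear growth bound outside the local set appears in \citet{Sp22} and \citet{Ka23}, and the
reduction to a deterministic problem is that of \citet{Sp22}.
What is new, as far as we know, is the use of the convex comparison for Laplace approximation,
together with the global bound \eqref{eq:envelope}.

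Section~\ref{S:post} states the results, and Section~\ref{S:laplace} proves them.
The appendix records the two routine facts needed to phrase them as in \citet{Sp22}.

\section{Laplace approximation of the posterior}
\label{S:post}

\subsection{Conditions}

Write $f(\ups)=\E L(\ups)$ on $\Upsilon$ and $f=-\infty$ outside $\Upsilon$.

\begin{description}
\item[$(\zeta)$] \emph{The random part $\zeta(\ups)=L(\ups)-f(\ups)$ is affine in $\ups$,
with gradient $\nabla\zeta$.}
\item[$(\mathcal{C})$] \emph{The set $\Upsilon$ is open and convex, and $f$ is concave and twice
differentiable on it.}
\end{description}

Fix $\xx>0$ and $\nu\in(0,1]$; the working value in \citet{Sp22} is $\nu=2/3$.
For $\ups\in\Upsilon$, put $D^{2}(\ups)=-\nabla^{2}f(\ups)$, $D_{G}^{2}(\ups)=D^{2}(\ups)+G^{2}$, and
\begin{gather*}
  \pp(\ups)=\tr\{D^{2}(\ups)D_{G}^{-2}(\ups)\},
  \qquad
  \rr(\ups)=2\sqrt{\pp(\ups)}+\sqrt{2\xx},
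  \\
  \UV(\ups)=\{u\colon\|D(\ups)u\|\le\nu^{-1}\rr(\ups)\},
  \\
  \delta_{3}(\ups,u)=f(\ups+u)-f(\ups)-\langle\nabla f(\ups),u\rangle+\|D(\ups)u\|^{2}/2 .
\end{gather*}
Let $\omega(\ups)$ be the smallest number such that
$|\delta_{3}(\ups,u)|\le\omega(\ups)\|D(\ups)u\|^{2}/2$ for all $u\in\UV(\ups)$.
The refined bounds use higher order smoothness at a point $\ups$.

\begin{description}
\item[$(\mathcal{T}_{3})$] \emph{$|\delta_{3}(\ups,u)|\le\tau_{3}\|D(\ups)u\|^{3}/6$ for $u\in\UV(\ups)$.}
\item[$(\mathcal{T}_{4})$] \emph{$|\delta_{3}(\ups,u)-\langle\nabla^{3}f(\ups),u^{\otimes3}\rangle/6|
\le\tau_{4}\|D(\ups)u\|^{4}/24$ for $u\in\UV(\ups)$.}
\end{description}

\subsection{Gaussian approximation of the posterior}

Fix any data $Y$ for which $\upt$ exists.
Quantities written without an argument are evaluated at $\upt$.
With $Q=\ND(0,D_{G}^{-2})$, define
\[
  \Delta=\sup_{A}\bigl|\P(\ups_{G}-\upt\in A\mid Y)-Q(A)\bigr| ,
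\]
where $A$ runs over the Borel sets of $\R^{d}$.
Let $\Delta_{s}$ be the same supremum over the sets with $A=-A$.

\begin{theorem}\label{T:main}
Assume $(\zeta)$ and $(\mathcal{C})$, and let $\omega<1$. Then
\begin{equation}\label{eq:main}
  \Delta\le(1-\omega)^{-\pp}\,(1+2\ex^{-\xx})-1 .
\end{equation}
Consequently, with $\varepsilon=\err_{2}+\ex^{-\xx}$ and $\err_{2}$ from \eqref{eq:source}, one has
$\Delta\le2\varepsilon/(1-\varepsilon)$ if $\varepsilon<1$, and $\Delta\le4\varepsilon$ in any case.
\end{theorem}

This contains Theorem~3.3 of \citet{Sp22}.
The inequalities $\omega<1$ and $\varepsilon<1$ only say that the denominators in
\eqref{eq:source} are positive, and the assumption $\omega\pp\le2/3$ made there is not needed.

\begin{theorem}\label{T:high}
Assume $(\zeta)$, $(\mathcal{C})$, and $(\mathcal{T}_{3})$ at $\upt$.
Let $\nu\le3/4$ and $\tau_{3}\nu^{-1}\rr\le3/4$. Then
\begin{equation}\label{eq:conc}
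  \P(\ups_{G}-\upt\notin\UV\mid Y)\le\ex^{1/2-\xx/\nu}.
\end{equation}
If also $\tau_{3}\nu^{-1}\rr\,\pp\le2$, then
\begin{equation}\label{eq:third}
  \Delta\le\frac{\tau_{3}(\pp+1)^{3/2}}{2}+2\ex^{-\xx},
\end{equation}
and if in addition $(\mathcal{T}_{4})$ holds at $\upt$, then
\begin{equation}\label{eq:fourth}
  \Delta_{s}\le\frac{\tau_{3}^{2}(\pp+2)^{3}}{18}+\frac{\tau_{4}(\pp+1)^{2}}{24}+2\ex^{-\xx}.
\end{equation}
\end{theorem}

Theorem~3.4 of \citet{Sp22} gives \eqref{eq:source} for $\Delta$ and $\Delta_{s}$, respectively, with
\[
  \err_{3}=\frac{\tau_{3}(\pp+1)^{3/2}}{4(1-\omega)^{3/2}},
  \qquad
  \err_{4}=\frac{\tau_{3}^{2}(\pp+2)^{3}+2\tau_{4}(\pp+1)^{2}}{16(1-\omega)^{2}} .
\]
The right sides of \eqref{eq:third} and \eqref{eq:fourth} are at most $2(\err_{3}+\ex^{-\xx})$ and
$2(\err_{4}+\ex^{-\xx})$, so they imply these bounds.
The right side of \eqref{eq:conc} is at most $\ex^{-\xx}$ once $\xx\ge3/2$, and once $\xx\ge1$ if
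$\nu\le2/3$; the original tail estimate assumes $\xx\ge2$.
The range $\nu\le3/4$ corresponds to the condition $\omega\le1-\nu$ of that estimate.
Some such restriction is unavoidable in Theorem~\ref{T:high}; see Remark~\ref{R:nu}.

Both theorems hold for each realization of the data.
In \citet{Sp22}, the conditions are imposed on a deterministic set $\CA_{G}$, and the conclusions
are stated on an event $\Omega(\xx)$ on which $\upt\in\CA_{G}$.
That form follows at once; see Appendix~\ref{S:pMLE}.

\section{Dimension free bounds via convex comparison}
\label{S:laplace}

\subsection{Setup}

Write $z=z(u)=\|Du\|$, $\delta(u)=\delta_{3}(\upt,u)$, and $V(u)=z^{2}/2-\delta(u)$.
By $(\mathcal{C})$, the function $V\colon\R^{d}\to[0,\infty]$ is convex with $V(0)=0$.
By $(\zeta)$, the functions $L_{G}$ and $f$ have the same second order Taylor remainder, and
$\nabla L_{G}(\upt)=0$. Hence
\[
  L_{G}(\upt+u)-L_{G}(\upt)=\delta(u)-\|D_{G}u\|^{2}/2 .
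\]
So the posterior law $P$ of $\ups_{G}-\upt$ has the density $\ex^{\delta}/\EQ\ex^{\delta}$ with
respect to $Q$, where $\EQ$ denotes integration over $u\sim Q$.
Note that $\EQ z^{2}=\pp$.
If $\pp=0$, then $D=0$, $\UV=\R^{d}$, and $\delta=0$, so we assume $\pp>0$.

In this section $\omega\in[0,1)$ may be any number with $|\delta|\le\omega z^{2}/2$ on
$\UV=\{z\le R\}$, where $R=\rr/\nu$.
For $z>R$, convexity gives $V(u)\ge(z/R)\,V(Ru/z)$. Therefore,
\begin{equation}\label{eq:ray}
  V\ge(1-\omega)z^{2}/2\quad\text{on }\UV,
  \qquad
  V\ge(1-\omega)Rz/2\quad\text{outside }\UV .
\end{equation}
The value $\rr=2\sqrt{\pp}+\sqrt{2\xx}$ is used only through the inequality
\begin{equation}\label{eq:radius}
  y^{2}/2\ge\rr y/2=\sqrt{\pp}\,y+\sqrt{\xx/2}\;y\ge\sqrt{\pp}\,y+\kappa\xx,
  \qquad y\ge\kappa\rr,\quad\kappa\ge1 .
\end{equation}

\subsection{Tools}

The first lemma removes the normalizing constant.

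\begin{lemma}\label{L:norm}
Let $g\ge0$ and $Z=\EQ g\in(0,\infty)$. Then
\[
  \sup_{A}\bigl|Z^{-1}\EQ(g\Ind_{A})-Q(A)\bigr|
  \le\max\bigl\{\EQ(g-1)_{+},\ \EQ(1-g)_{+}\bigr\}\le\EQ|g-1| .
\]
\end{lemma}

\begin{proof}
The left side equals both $\EQ(g/Z-1)_{+}$ and $\EQ(1-g/Z)_{+}$.
Use the first form if $Z\ge1$ and the second if $Z<1$.
\end{proof}

For real $a>0$, let $\chi^{2}_{a}$ denote a gamma variable with shape $a/2$ and scale $2$,
and let $\chi^{2}_{0}=0$.
Recall that for independent $\xi\sim\chi^{2}_{a}$ and $\eta\sim\chi^{2}_{b}$, the sum $\xi+\eta$ is
$\chi^{2}_{a+b}$ and is independent of the ratio $\xi/(\xi+\eta)$, whose mean is $a/(a+b)$.

\begin{lemma}\label{L:convex}
For any convex $\varphi\colon[0,\infty)\to[0,\infty)$, it holds
$\EQ\,\varphi(z^{2})\le\E\,\varphi(\chi^{2}_{\pp})$.
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_{j}$ of $D_{G}^{-1}D^{2}D_{G}^{-1}$ lie in $[0,1]$ and add up to $\pp$.
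Take independent $\xi_{j}\sim\chi^{2}_{\lambda_{j}}$ and $\eta_{j}\sim\chi^{2}_{1-\lambda_{j}}$, $j\le d$.
The sums $S_{j}=\xi_{j}+\eta_{j}$ are independent $\chi^{2}_{1}$ variables, so
\[
  z^{2}\stackrel{d}{=}\sum_{j}\lambda_{j}S_{j}
  =\E\Bigl(\sum_{j}\xi_{j}\Bigm|S_{1},\dots,S_{d}\Bigr).
\]
Since $\sum_{j}\xi_{j}\sim\chi^{2}_{\pp}$, Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}\label{L:int}
Let $0<t\le1$, and let $k=0$ or $k\ge2$. Then
\begin{align}
  \EQ\,z^{k}\,\ex^{(1-t)z^{2}/2}&\le t^{-(\pp+k)/2}\;\E\chi_{\pp}^{k},
  \label{eq:I1}\\
  \EQ\,\ex^{z^{2}/2-t\sqrt{\pp}\,z}&\le t^{-\pp}\,\ex^{(1-\pp)/2}\le2\,t^{-\pp}.
  \label{eq:I2}
\end{align}
\end{lemma}

\begin{proof}
Both integrands are convex in $s=z^{2}$.
The first is a product of nonnegative nondecreasing convex functions, and the second is the
exponential of the convex function $s/2-t\sqrt{\pp s}$.
So we may replace $z$ by $\chi_{\pp}$, whose density is $c\,y^{\pp-1}\ex^{-y^{2}/2}$, $y>0$.
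Rescaling $y$ gives \eqref{eq:I1}, and it bounds the left side of \eqref{eq:I2} by $t^{-\pp}m$ with
\[
  m=\int_{0}^{\infty}y^{\pp-1}\ex^{-\sqrt{\pp}\,y}\,dy\Bigm/\int_{0}^{\infty}y^{\pp-1}\ex^{-y^{2}/2}\,dy .
\]
Let $X$ be gamma with shape $\pp$ and rate $\sqrt{\pp}$, so that $\E X=\sqrt{\pp}$ and
$\E X^{2}=\pp+1$.
By Jensen's inequality, $1/m=\E\exp(\sqrt{\pp}\,X-X^{2}/2)\ge\ex^{(\pp-1)/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

Put $t=1-\omega$ and $v=tz$.
By \eqref{eq:ray}, $V\ge\min(v^{2},\rr v)/2$ everywhere.
By \eqref{eq:radius} with $\kappa=1$, this minimum is at least $\sqrt{\pp}\,v+\xx$ when $v\ge\rr$,
and it equals $v^{2}/2$ otherwise.
Since $\delta=z^{2}/2-V$, we obtain on the whole of $\R^{d}$
\begin{equation}\label{eq:envelope}
  \max(\ex^{\delta},1)\le\ex^{(1-t^{2})z^{2}/2}+\ex^{-\xx}\,\ex^{z^{2}/2-t\sqrt{\pp}\,z}.
\end{equation}
In the other direction, $1-\ex^{\delta}\le\omega z^{2}/2$ for $z\le\rr$.
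For $z>\rr$ we use $1-\ex^{\delta}\le1$ and \eqref{eq:radius}. This gives
\[
  (1-\ex^{\delta})_{+}\le\omega z^{2}/2+\ex^{-\xx}\,\ex^{z^{2}/2-\sqrt{\pp}\,z}.
\]
Integrating both bounds by Lemma~\ref{L:int} yields
\[
  \EQ(\ex^{\delta}-1)_{+}\le t^{-\pp}(1+2\ex^{-\xx})-1,
  \qquad
  \EQ(1-\ex^{\delta})_{+}\le\omega\pp/2+2\ex^{-\xx}.
\]
The first bound is the larger one because $t^{-\pp}\ge1+\omega\pp$.
Now \eqref{eq:main} follows from Lemma~\ref{L:norm}.

Finally, $-\pp\log t\le\omega\pp/(1-\omega)\le2\err_{2}$, so for $\varepsilon<1$
\[
  \Delta\le\ex^{2\varepsilon}-1\le\frac{1+\varepsilon}{1-\varepsilon}-1=\frac{2\varepsilon}{1-\varepsilon}.
\]
This is at most $4\varepsilon$ if $\varepsilon\le1/2$, and otherwise $\Delta\le1\le4\varepsilon$.
\qed

\subsection{Proof of Theorem~\ref{T:high}}

By $(\mathcal{T}_{3})$ we may take $\omega=\tau_{3}R/3\le1/4\le1-\nu$.

\paragraph{Tail.}
Outside $\UV$, \eqref{eq:ray} gives $V\ge\rr z/2$.
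By \eqref{eq:radius} with $\kappa=1/\nu$, both $V$ and $z^{2}/2$ are then at least
$\sqrt{\pp}\,z+\xx/\nu$. Hence \eqref{eq:I2} yields
\[
  \rho:=\EQ\bigl\{\max(\ex^{\delta},1)\,\Ind_{\UV^{c}}\bigr\}
  \le\ex^{(1-\pp)/2-\xx/\nu}\le2\ex^{-\xx}.
\]
With $b=\EQ(\ex^{\delta}\Ind_{\UV})$, we have $P(\UV^{c})\le\rho/(\rho+b)$ and
$\rho+b\ge\EQ\ex^{-\omega z^{2}/2}\ge\ex^{-\omega\pp/2}$.
This proves \eqref{eq:conc}.

\paragraph{Moments.}
Now let $\omega\pp\le2/3$. As $\omega\le1/4$,
\[
  (1-\omega)^{-(\pp+k)/2}\le(4/3)^{k/2}\,\ex^{4/9},
\]
which is less than $3$ for $k=3$ and less than $4$ for $k=6$.
Also $\E\chi_{\pp}^{4}=\pp(\pp+2)$, $\E\chi_{\pp}^{3}\le(\E\chi_{\pp}^{4})^{3/4}$, and
$\E\chi_{\pp}^{6}=\pp(\pp+2)(\pp+4)$. So \eqref{eq:I1} gives
\[
  \EQ z^{3}\ex^{\omega z^{2}/2}\le3(\pp+1)^{3/2},
  \qquad
  \EQ z^{4}\le(\pp+1)^{2},
  \qquad
  \EQ z^{6}\ex^{\omega z^{2}/2}\le4(\pp+2)^{3}.
\]

\paragraph{Third order.}
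On $\UV$, $|\ex^{\delta}-1|\le|\delta|\ex^{|\delta|}\le\tau_{3}z^{3}\ex^{\omega z^{2}/2}/6$.
The complement of $\UV$ contributes at most $\rho$ to $\EQ|\ex^{\delta}-1|$.
Lemma~\ref{L:norm} gives \eqref{eq:third}.

\paragraph{Fourth order.}
For symmetric $A$, the value $P(A)$ does not change if $\ex^{\delta}$ is replaced by
$g(u)=\{\ex^{\delta(u)}+\ex^{\delta(-u)}\}/2$.
The cubic Taylor term is odd, so $(\mathcal{T}_{4})$ gives
$|\delta(u)+\delta(-u)|/2\le\tau_{4}z^{4}/24$ on $\UV$.
Together with $|\ex^{\delta}-1-\delta|\le\delta^{2}\ex^{|\delta|}/2$, this yields on $\UV$
\[
  |g-1|\le\frac{\tau_{4}z^{4}}{24}+\frac{\tau_{3}^{2}z^{6}}{72}\,\ex^{\omega z^{2}/2}.
\]
The complement again contributes at most $\rho$, and Lemma~\ref{L:norm} gives \eqref{eq:fourth}.
\qed

\begin{remark}\label{R:nu}
Theorem~\ref{T:main} allows every $\nu\le1$, but concentration on $\UV$ at the level $\ex^{-\xx}$
fails for $\nu=1$.
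Take $d=1$, $D=1$, $G=0$, and $\tau_{3}=3/(4\rr)$.
Let $V(u)=u^{2}/2-\tau_{3}u^{3}/6$ on $[-\rr,\rr]$, continued along its tangents.
This function is convex and meets both conditions on $\tau_{3}$, with $V(\rr)=3\rr^{2}/8$ and
$V'(\rr)=5\rr/8$.
Hence $P(u>\rr)=\exp\{-(3/4+o(1))\xx\}$ as $\xx\to\infty$.
\end{remark}

\begin{remark}
The proofs use only $0\le D^{2}\le D_{G}^{2}$ and the convexity of $V$.
They therefore cover weak concavity.
If $f(\ups)-\|G_{\circ}\ups\|^{2}/2$ is concave for some $G_{\circ}^{2}\le G^{2}$, replace $D^{2}$ by
$D^{2}+G_{\circ}^{2}$ in the definitions of $z$, $\pp$, $\UV$, and $\omega$ and in
$(\mathcal{T}_{3})$, $(\mathcal{T}_{4})$, leaving $\delta$ and $Q$ unchanged.
\end{remark}

\appendix

\section{Localization and smoothness conditions}

\subsection{Concentration of the pMLE}
\label{S:pMLE}

Let $\upss$ maximize $\E L_{G}$, and put $H=D_{G}(\upss)$.
Condition $(\nabla\zeta)$ of \citet{Sp22} provides a radius $\rr_{G}>0$ for which the event
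$\Omega(\xx)=\{\|H^{-1}\nabla\zeta\|\le\rr_{G}\}$ has probability at least $1-3\ex^{-\xx}$.
For some $\nu_{0}<1$, define $\CA_{G}=\{\upss+u\colon\|Hu\|\le\rr_{G}/\nu_{0}\}$.
The results on the posterior in that paper are stated under the localization of its
Proposition~2.1, which assumes $\CA_{G}\subset\Upsilon$ and
\begin{equation}\label{eq:loc}
  \bigl|\langle\nabla f(\upss+u)-\nabla f(\upss),u\rangle+\|D(\upss)u\|^{2}\bigr|
  \le\frac{1-\nu_{0}}{2}\,\|Hu\|^{2},
  \qquad \upss+u\in\CA_{G}.
\end{equation}

\begin{lemma}
Under $(\zeta)$, $(\mathcal{C})$, and \eqref{eq:loc}, the pMLE exists and lies in $\CA_{G}$ on
$\Omega(\xx)$.
\end{lemma}

\begin{proof}
Let $\|Hu\|=\rr_{G}/\nu_{0}$. On $\Omega(\xx)$, $\langle\nabla\zeta,u\rangle\le\nu_{0}\|Hu\|^{2}$.
Since $\nabla\E L_{G}(\upss)=0$, \eqref{eq:loc} gives
\[
  \langle\nabla L_{G}(\upss+u),u\rangle
  \le\Bigl(\nu_{0}-1+\frac{1-\nu_{0}}{2}\Bigr)\|Hu\|^{2}<0 .
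\]
So the concave function $L_{G}$ decreases along each ray from $\upss$ after the ray leaves the
compact set $\CA_{G}$.
\end{proof}

Thus, if the conditions of Theorem~\ref{T:main} or Theorem~\ref{T:high} hold at every point of
$\CA_{G}$, the conclusions hold on $\Omega(\xx)$.

\subsection{Self-concordance}

In our notation, the self-concordance conditions $(\mathcal{S}_{3})$ and $(\mathcal{S}_{4})$ of
\citet{Sp22} require, for $k=3$ and $k=4$,
\[
  |\langle\nabla^{k}f(\ups+u),u^{\otimes k}\rangle|\le\mathsf{c}_{k}\,n^{1-k/2}\,\|D(\ups)u\|^{k},
  \qquad u\in\UV(\ups).
\]
Apply this to $su$, $0<s\le1$, and use Taylor's formula with the Lagrange remainder.
This gives $(\mathcal{T}_{3})$ with $\tau_{3}=\mathsf{c}_{3}n^{-1/2}$ and $(\mathcal{T}_{4})$ with
$\tau_{4}=\mathsf{c}_{4}n^{-1}$.
Up to the term $2\ex^{-\xx}$, the bounds \eqref{eq:third} and \eqref{eq:fourth} are then of order
$\{(\pp+1)^{3}/n\}^{1/2}$ and $(\pp+1)^{3}/n$, which recovers the critical dimension condition
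$\pp^{3}\ll n$.

\begin{thebibliography}{99}

\bibitem[Bock et~al.(1987)]{BDHP87}
Bock, M.~E., Diaconis, P., Huffer, F.~W., and Perlman, M.~D. (1987).
Inequalities for linear combinations of gamma random variables.
\emph{Canad. J. Statist.} 15, 387--395.

\bibitem[Brunel(2026)]{Br26}
Brunel, V.-E. (2026).
Bernstein--von Mises theorem for log-concave posteriors.
arXiv:2602.10256.

\bibitem[Hallman(2024)]{Ha24}
Hallman, E. (2024).
Extremal bounds for Gaussian trace estimation.
arXiv:2411.15454.

\bibitem[Helin and Kretschmann(2022)]{HK22}
Helin, T. and Kretschmann, R. (2022).
Non-asymptotic error estimates for the Laplace approximation in Bayesian inverse problems.
\emph{Numer. Math.} 150, 521--549. arXiv:2012.06603.

\bibitem[Kasprzak et~al.(2022)]{KGB22}
Kasprzak, M.~J., Giordano, R., and Broderick, T. (2022).
How good is your Laplace approximation of the Bayesian posterior?
Finite-sample computable error bounds for a variety of useful divergences.
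arXiv:2209.14992.

\bibitem[Katsevich(2023)]{Ka23}
Katsevich, A. (2023).
Improved dimension dependence in the Bernstein--von Mises theorem via a new Laplace
approximation bound.
arXiv:2308.06899.

\bibitem[Katsevich and Spokoiny(2025)]{KS25}
Katsevich, A. and Spokoiny, V. (2025).
A unified theory of the high-dimensional Laplace approximation with application to Bayesian
inverse problems.
arXiv:2509.07952.

\bibitem[Marshall and Proschan(1965)]{MP65}
Marshall, A.~W. and Proschan, F. (1965).
An inequality for convex functions involving majorization.
\emph{J. Math. Anal. Appl.} 12, 87--90.

\bibitem[Peiretti and Kasprzak(2026)]{PK26}
Peiretti, A. and Kasprzak, M.~J. (2026).
High-dimensional skew-symmetric Laplace approximations: sharper error bounds and a hyperbolic
refinement.
arXiv:2612.12017.

\bibitem[Spokoiny(2022)]{Sp22}
Spokoiny, V. (2022).
Finite samples inference and critical dimension for stochastically linear models.
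arXiv:2201.06327.

\bibitem[Spokoiny(2023)]{Sp23}
Spokoiny, V. (2023).
Dimension free nonasymptotic bounds on the accuracy of high-dimensional Laplace approximation.
\emph{SIAM/ASA J. Uncertain. Quantif.} 11. arXiv:2204.11038.

\end{thebibliography}

\end{document}
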